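\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Invariant Cyclic Modules from Two Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Khalkhali and Rangipour that the invariant chains of a $\sigma$-compatible Hopf triple form a cyclic module. A chain turns out to be invariant exactly when a fixed linear map intertwines, on that chain, the rotation with the twisted antipode. The theorem follows by applying the twisted antipode once more. The anti-Yetter--Drinfeld identity, on which earlier proofs rest, is not needed. The same argument proves the dual theorem for Hopf cotriples.
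\end{abstract}

\section{Introduction}

Invariant cyclic homology was introduced by Khalkhali and Rangipour \cite{kr} as a noncommutative counterpart of the cohomology of invariant forms. Its data are a Hopf algebra $\HH$, a comodule algebra $A$, a module $M$ and a grouplike element $\sigma$. The theory rests on \cite[Theorem 3.12]{kr}: if $\sigma$ acts trivially on $M$ and the twisted antipode $\widehat S$ of $M\ot\HH$ is an involution, then the coinvariants of $M\ot A^{\ot(n+1)}$ form a cyclic module. The difficulty is that the cyclic operator does not commute with the coaction, so it is not evident that it preserves coinvariants.

In this paper we obtain this from a symmetry of the equation that defines the coinvariants. Cut a chain $z$ into two blocks. Let $T$ be the rotation that exchanges the blocks, let $\lambda$ be the coaction on the second block, and let $\Sigma$ be $\widehat S$ tensored with the flip. We show that
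$$z \text{ is coinvariant}\quad\Longleftrightarrow\quad \lambda Tz=\Sigma\lambda z .$$
Now $T^2z=z$ for coinvariant $z$, and $\Sigma^2=\id$ by hypothesis. So $\Sigma$ turns the equation for $z$ into the equation for $Tz$, and $Tz$ is coinvariant.

We also treat the dual theorem \cite[Theorem 4.10]{kr} on module coalgebras, which contains the cocyclic module of Connes and Moscovici \cite{cm}. The proof is the same, with an image in place of a kernel. Both theorems are proved under their original hypotheses, over any commutative ring.

The earlier proofs known to us pass through an auxiliary commutation rule. In \cite{kr} one inverts $\widehat S$, expands $\widehat S^{-2}$, and extracts the identity
\begin{equation}\label{ayd}
h^{(2)}m\ot h^{(3)}\sigma S(h^{(1)})=hm\ot\sigma ,
\end{equation}
which a second computation then carries through the rotation. Crainic \cite[Lemma 1.4]{cr} had used a rule of the same kind for a character. Identity (\ref{ayd}) is a case of the anti-Yetter--Drinfeld condition of Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{hkrs1,hkrs2} and of Jara and \c{S}tefan \cite{js}. The shortest treatment we know, \cite[Theorems 2.1 and 3.1]{hkrs2}, takes that condition as its hypothesis, and Hassanzadeh, Khalkhali and Shapiro \cite{hks} interpret it through centers of bimodule categories. These works allow more general coefficients than we do, but to recover the theorem of \cite{kr} from them one must first derive (\ref{ayd}). Our argument removes this stage. The hypothesis $\widehat S^2=\id$ is used once, exactly as it is stated. We never expand $\widehat S^2$ or compute $\widehat S^{-1}$, and each calculation with the antipode in the two proofs is a single cancellation.

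Several ingredients are borrowed. The first step in Lemma \ref{key} already occurs in \cite{kr}, and Lemma \ref{cokey} builds on Crainic's integration by parts formula \cite[Lemma 1.2]{cr}. The use of a bimodule to obtain the simplicial identities comes from \cite{hkrs2}, and the exchange of two arbitrary blocks is the point of view of \cite{hks}. We have not seen the intertwining criterion, or the argument by involutions, elsewhere.

\section{Preliminaries}

We work over a commutative unital ring $k$; algebras are unital and coalgebras are counital. As in \cite{kr}, $\HH$ is a Hopf algebra with bijective antipode $S$. We write $h^{(1)}\ot h^{(2)}$ for the coproduct and $\rho(x)=x^{(-1)}\ot x^{(0)}$ for a left coaction. The two main proofs use the antipode only through the standard rules
\begin{equation}\label{cancel}
S(h^{(1)})h^{(2)}=h^{(1)}S(h^{(2)})=S^{-1}(h^{(2)})h^{(1)}=h^{(2)}S^{-1}(h^{(1)})=\epsilon(h)1 .
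\end{equation}
Tensor products of modules and of comodules carry the diagonal structure, and an empty tensor product is the trivial (co)module $k$. A general tensor is written as a simple one, with the summation suppressed. This is harmless, since each step below applies a linear map.

A \emph{paracyclic module} is a simplicial module, with faces $d_i$ and degeneracies $s_i$, together with endomorphisms $\tau$ such that in degree $n$
$$d_0\tau=d_n,\quad s_0\tau=\tau^2s_n,\quad d_i\tau=\tau d_{i-1},\quad s_i\tau=\tau s_{i-1}\qquad(1\le i\le n).$$
It is \emph{cyclic} if $\tau^{n+1}=\id$ in degree $n$ for all $n$. Reversing the arrows gives \emph{paracocyclic} and \emph{cocyclic} modules.

We take for granted only Hochschild's construction \cite[Chapter 1]{ld}. If $P$ is a bimodule over an algebra $A$, then $\{P\ot A^{\ot n}\}_n$ is a simplicial module. Its faces multiply neighbouring factors, the last face letting $a_n$ act on $P$ from the left, and its degeneracies insert $1$. Dually, a bicomodule $P$ over a coalgebra $C$ gives a cosimplicial module $\{P\ot C^{\ot n}\}_n$.

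\section{The Cyclic Module of a Hopf Triple}

In this section we prove the main theorem. Subsection \ref{defs} recalls the definitions of \cite{kr} and checks the relations that hold on all chains. Subsection \ref{main} contains the argument by involutions.

\subsection{Definitions and paracyclic relations}\label{defs}

\begin{definition}
A \emph{Hopf triple} $(A,\HH,M)$ consists of a left $\HH$-module $M$ and an algebra $A$ with a left $\HH$-coaction that is an algebra map. For a grouplike element $\sigma\in\HH$, the \emph{twisted antipode} is
$$\widehat S:M\ot\HH\to M\ot\HH,\qquad \widehat S(m\ot h)=h^{(2)}m\ot\sigma S(h^{(1)}).$$
The triple is \emph{$\sigma$-compatible} if $\sigma m=m$ for all $m\in M$ and $\widehat S^2=\id$.
\end{definition}

Put $C_n(A,M)=M\ot A^{\ot(n+1)}$. For $0\le i<n$ the face $d_i$ replaces $a_i\ot a_{i+1}$ by $a_ia_{i+1}$, and for $0\le i\le n$ the degeneracy $s_i$ inserts $1$ after $a_i$. The remaining operators are
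$$\tau(m\ot a_0\ot\dots\ot a_n)=a_n^{(-1)}m\ot a_n^{(0)}\ot a_0\ot\dots\ot a_{n-1},\qquad d_n=d_0\tau .$$
Iterating $\tau$, we get, for $0\le i\le n$,
\begin{multline}\label{power}
\tau^{n+1-i}(m\ot a_0\ot\dots\ot a_n)\\
=a_i^{(-1)}\cdots a_n^{(-1)}m\ot a_i^{(0)}\ot\dots\ot a_n^{(0)}\ot a_0\ot\dots\ot a_{i-1}.
\end{multline}

\begin{proposition}\label{para}
For every Hopf triple, $\{C_n(A,M)\}_n$ is a paracyclic module.
\end{proposition}

\begin{proof}
The $d_i$ and $s_i$ are the Hochschild operators of the bimodule $M\ot A$, where $a(m\ot b)=a^{(-1)}m\ot a^{(0)}b$ and $(m\ot b)a=m\ot ba$. We have $d_i\tau=\tau d_{i-1}$ for $1\le i<n$ and $s_i\tau=\tau s_{i-1}$ for $1\le i\le n$, because these $d_{i-1}$ and $s_{i-1}$ leave $m$ and the last factor alone. By (\ref{power}), multiplicativity of $\rho$ gives $d_n\tau=d_0\tau^2=\tau d_{n-1}$, and $\rho(1)=1\ot1$ gives $\tau^2s_n=s_0\tau$.
\end{proof}

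If $U$ is a left comodule, an element $z=m\ot u$ of $M\ot U$ is called \emph{coinvariant} if
$$m\ot u^{(-1)}\ot u^{(0)}=m\ot\sigma\ot u .$$
The \emph{invariant chains} $C_n^\HH(A,M)$ are the coinvariant elements for $U=A^{\ot(n+1)}$.

\subsection{The two involutions}\label{main}

For left comodules $X$ and $Y$, define maps $T$ and $\lambda$ on $M\ot X\ot Y$, and a map $\Sigma$ on $M\ot\HH\ot X\ot Y$, by
\begin{align*}
T(m\ot x\ot y)&=y^{(-1)}m\ot y^{(0)}\ot x,\\
\lambda(m\ot x\ot y)&=m\ot y^{(-1)}\ot x\ot y^{(0)},\\
\Sigma(m\ot h\ot x\ot y)&=\widehat S(m\ot h)\ot y\ot x .
\end{align*}
The same letters denote the maps for the pair $(Y,X)$. The next lemma needs no compatibility between $M$ and $\sigma$.

\begin{lemma}\label{key}
An element $z\in M\ot X\ot Y$ is coinvariant if and only if $\lambda Tz=\Sigma\lambda z$.
\end{lemma}

\begin{proof}
By (\ref{cancel}), the maps
$$\alpha(h\ot y)=hS(y^{(-1)})\ot y^{(0)},\qquad \beta(m\ot y)=y^{(-1)}m\ot y^{(0)}$$
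are bijective, with inverses $h\ot y\mapsto hy^{(-1)}\ot y^{(0)}$ and $m\ot y\mapsto S^{-1}(y^{(-1)})m\ot y^{(0)}$. Coinvariance of $z=m\ot x\ot y$ is the first equation below. Applying $\alpha$ to the second and fourth factors, and then $\beta$ to the first and fourth, we see that the three equations are equivalent:
\begin{align*}
m\ot x^{(-1)}y^{(-1)}\ot x^{(0)}\ot y^{(0)}&=m\ot\sigma\ot x\ot y,\\
m\ot x^{(-1)}\ot x^{(0)}\ot y&=m\ot\sigma S(y^{(-1)})\ot x\ot y^{(0)},\\
y^{(-1)}m\ot x^{(-1)}\ot x^{(0)}\ot y^{(0)}&=y^{(-1)}m\ot\sigma S(y^{(-2)})\ot x\ot y^{(0)}.
\end{align*}
With its last two factors exchanged, the third equation reads $\lambda Tz=\Sigma\lambda z$.
\end{proof}

We come to the theorem of Khalkhali and Rangipour \cite[Theorem 3.12]{kr}.

\begin{theorem}\label{thm}
If $(A,\HH,M)$ is a $\sigma$-compatible Hopf triple, then the operators $d_i$, $s_i$ and $\tau$ restrict to $\{C_n^\HH(A,M)\}_n$ and make it a cyclic module.
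\end{theorem}

\begin{proof}
Let $z=m\ot x\ot y\in M\ot X\ot Y$ be coinvariant. Then
\begin{equation}\label{square}
T^2z=x^{(-1)}y^{(-1)}m\ot x^{(0)}\ot y^{(0)}=\sigma m\ot x\ot y=z .
\end{equation}
Since $\Sigma^2=\id$, Lemma \ref{key} gives
$$\Sigma\lambda(Tz)=\Sigma^2\lambda z=\lambda z=\lambda T(Tz).$$
By the same lemma for the pair $(Y,X)$, the element $Tz$ is coinvariant.

For $X=A^{\ot n}$ and $Y=A$ we have $T=\tau$, so $\tau$ preserves invariant chains. So do the $s_i$ and the $d_i$ with $i<n$, because the unit and the product of $A$ are colinear, and hence so does $d_n=d_0\tau$. The relations of Proposition \ref{para} pass to these submodules. Finally, (\ref{power}) with $i=0$ shows that $\tau^{n+1}z=T^2z$, which equals $z$ by (\ref{square}).
\end{proof}

\begin{example}
The case $A=\HH$ explains why $\widehat S$ occurs. Let $M$ and $\sigma$ be arbitrary, and put $e(m\ot g\ot h)=m\ot\epsilon(g)h$. The map $e:C_1^\HH(\HH,M)\to M\ot\HH$ is onto, since $m\ot\sigma S(h^{(1)})\ot h^{(2)}$ is coinvariant. Applying $\epsilon$ to the last two factors in Lemma \ref{key} gives $e\tau=\widehat Se$ on $C_1^\HH(\HH,M)$. So if the invariant chains form a cyclic module, then $\widehat S^2=\id$. This also forces $\sigma m=m$, because $\widehat S^2(m\ot1)=\sigma m\ot1$. Thus the hypothesis of Theorem \ref{thm} is necessary for $A=\HH$. Similar converses are in \cite{kr2} and \cite[Theorem 2.1]{hkrs2}.
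\end{example}

\section{The Cocyclic Module of a Hopf Cotriple}

In this section we run the same argument for coalgebras. The invariant cochains now form a quotient, and the intertwining equation describes the submodule that is divided out.

\subsection{Definitions and paracocyclic relations}

\begin{definition}
A \emph{Hopf cotriple} $(C,\HH,V)$ consists of a left $\HH$-comodule $V$ and a coalgebra $C$ with a left $\HH$-action for which the coproduct and the counit are $\HH$-linear. For a character $\delta$ of $\HH$, put
$$\widetilde S(h)=\delta(h^{(1)})S(h^{(2)}),\qquad \widetilde S_V(v\ot h)=v^{(0)}\ot S^{-1}(v^{(-1)})\widetilde S(h).$$
The cotriple is \emph{$\delta$-compatible} if $\delta(v^{(-1)})v^{(0)}=v$ for all $v\in V$ and $\widetilde S_V^2=\id$.
\end{definition}

Put $C^n(C,V)=V\ot C^{\ot(n+1)}$. For $0\le i\le n$ the coface $d_i$ applies the coproduct to $c_i$, and for $0\le i<n$ the codegeneracy $s_i$ applies the counit to $c_{i+1}$. The remaining operators are
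$$\tau(v\ot c_0\ot\dots\ot c_n)=v^{(0)}\ot c_1\ot\dots\ot c_n\ot v^{(-1)}c_0,\qquad d_{n+1}=\tau d_0 .$$
For $1\le j\le n+1$, iteration gives
\begin{equation}\label{copower}
\tau^j(v\ot c_0\ot\dots\ot c_n)=v^{(0)}\ot c_j\ot\dots\ot c_n\ot v^{(-1)}(c_0\ot\dots\ot c_{j-1}).
\end{equation}

\begin{proposition}\label{copara}
For every Hopf cotriple, $\{C^n(C,V)\}_n$ is a paracocyclic module.
\end{proposition}

\begin{proof}
The $d_i$ and $s_i$ are the Hochschild operators of the bicomodule $V\ot C$, whose coactions send $v\ot c$ to $v^{(-1)}c^{(1)}\ot(v^{(0)}\ot c^{(2)})$ and to $(v\ot c^{(1)})\ot c^{(2)}$. We have $\tau d_i=d_{i-1}\tau$ for $1\le i\le n$ and $\tau s_i=s_{i-1}\tau$ for $1\le i<n$, because these $d_i$ and $s_i$ leave $v$ and $c_0$ alone. By (\ref{copower}), $\HH$-linearity of the coproduct gives $\tau d_{n+1}=\tau^2d_0=d_n\tau$, and that of the counit gives $\tau s_0=s_{n-1}\tau^2$.
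\end{proof}

If $U$ is a left module, let $N\subset V\ot U$ be the span of the elements $v\ot hu-\delta(h)v\ot u$. The \emph{invariant cochains} $C^n_\HH(C,V)$ are the quotient $(V\ot U)/N$ for $U=C^{\ot(n+1)}$.

\subsection{The two involutions}

For left modules $X$ and $Y$, and likewise for the pair $(Y,X)$, define
\begin{align*}
T(v\ot x\ot y)&=v^{(0)}\ot y\ot v^{(-1)}x,\\
\mu(v\ot h\ot x\ot y)&=v\ot hx\ot y,\\
\Sigma(v\ot h\ot x\ot y)&=\widetilde S_V(v\ot h)\ot y\ot x .
\end{align*}

\begin{lemma}\label{cokey}
The submodule $N\subset V\ot X\ot Y$ is the image of $D=\mu-T\mu\Sigma$.
\end{lemma}

\begin{proof}
By (\ref{cancel}),
$$T\mu\Sigma(v\ot h\ot x\ot y)=v^{(0)}\ot x\ot v^{(-1)}S^{-1}(v^{(-2)})\widetilde S(h)y=v\ot x\ot\widetilde S(h)y .$$
Using (\ref{cancel}) again, we obtain
\begin{align*}
D(v\ot h\ot x\ot y)&=v\ot\bigl(h^{(1)}-\delta(h^{(1)})\bigr)\bigl(x\ot S(h^{(2)})y\bigr),\\
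D(v\ot h^{(1)}\ot x\ot h^{(2)}y)&=v\ot\bigl(h-\delta(h)\bigr)(x\ot y).
\end{align*}
These are the two inclusions.
\end{proof}

The dual theorem \cite[Theorem 4.10]{kr} now follows as before.

\begin{theorem}
If $(C,\HH,V)$ is a $\delta$-compatible Hopf cotriple, then the operators $d_i$, $s_i$ and $\tau$ descend to $\{C^n_\HH(C,V)\}_n$ and make it a cocyclic module.
\end{theorem}

\begin{proof}
Modulo $N$ we have
\begin{equation}\label{cosquare}
T^2(v\ot x\ot y)=v^{(0)}\ot v^{(-1)}(x\ot y)\equiv\delta(v^{(-1)})v^{(0)}\ot x\ot y=v\ot x\ot y .
\end{equation}
Since $\Sigma^2=\id$,
$$TD=T\mu-T^2\mu\Sigma\equiv T\mu-\mu\Sigma=-D\Sigma\equiv0\pmod N .$$
By Lemma \ref{cokey}, $T$ maps $N\subset V\ot X\ot Y$ into $N\subset V\ot Y\ot X$.

For $X=C$ and $Y=C^{\ot n}$ we have $T=\tau$, so $\tau$ descends. The $s_i$ and the $d_i$ with $i\le n$ descend because the counit and the coproduct of $C$ are $\HH$-linear, and hence $d_{n+1}=\tau d_0$ descends too. The relations of Proposition \ref{copara} pass to the quotients. Finally, (\ref{copower}) with $j=n+1$ shows that $\tau^{n+1}=T^2$, which is the identity modulo $N$ by (\ref{cosquare}).
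\end{proof}

\end{document}
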